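\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\cQ{\mathcal{Q}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}

\begin{document}
\baselineskip=15pt

\title[Norm inequalities without convexity]{Norm and anti-norm inequalities without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourin and Hiai proved that $\|g(A+B)\|^q\le\|g(A)\|^q+\|g(B)\|^q$ for positive operators
and symmetric norms when $0<q<1$, $g(t)$ is convex and $g^q(t)$ is subadditive. We remove
convexity and sharpen the right-hand side. If $0\le r\le 1/q$, $g(t)/t^r$ is non-decreasing
and $g(t)/t^{1/q}$ is non-increasing, then
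$$
\|g(A+B)\|\le\bigl\|(g^q(A)+g^q(B))^{1/q}\bigr\|+\delta\min\{\|g(A)\|,\|g(B)\|\},
$$
where $\delta=\sup_{0<\tau\le1}(\tau^{rq}-\tau)$ is optimal for every $q$ and $r$. The last
term can be dropped if $g(t^q)$ is concave, for instance for polynomials of degree $1/q$
with non-negative coefficients. For non-decreasing functions, the best exponent in the
Bourin--Hiai inequality is $q/(1+q)$ when $g^q(t)$ is only subadditive, and
$1/\log_2(1+2^{1/q})$ when it is quasi-concave. Lastly, the original norm and anti-norm
inequalities are obtained under strictly weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<q\le1$. Subadditivity of $g^q(t)$ is the scalar inequality
\begin{equation}\label{scalar}
g(a+b)\le\bigl(g^q(a)+g^q(b)\bigr)^{1/q}.
\end{equation}
The main theorem of Bourin and Hiai \cite{BH1} is a matrix version of \eqref{scalar} for
convex functions. It has two features that \eqref{scalar} does not suggest: convexity is
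assumed, and the right-hand side involves only the separate norms of $g(A)$ and $g(B)$. We
show that both can be removed. The price is a remainder term, whose best constant we
compute, and which vanishes for the polynomials that motivated \cite{BH1}.

Earlier results and our tools are recalled in Section 2. The main inequality is proved in
Section 3. Section 4 gives the optimal exponents when no convexity is assumed. Section 5
gives a criterion that keeps the exponent $q$ and contains both the norm and the anti-norm
parts of the Bourin--Hiai theorem.

Throughout, $0<q\le1$ and $p=1/q$. We write $\bM_n^+$ for the positive semi-definite
$n\times n$ matrices, $\lambda_1(A)\ge\dots\ge\lambda_n(A)$ for the eigenvalues of
$A\in\bM_n^+$, and $A^\downarrow$ for the diagonal matrix with these entries. A symmetric
norm is a unitarily invariant norm, and $\|A\|_{(k)}=\sum_{i\le k}\lambda_i(A)$. A symmetric
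anti-norm $\|\cdot\|_!$ is a non-negative, positively homogeneous, superadditive functional
on $\bM_n^+$ that is invariant under unitary congruence. The functions $f,g$ map
$[0,\infty)$ into itself, and monotonicity of a quotient $g(t)/t^r$ is meant on
$(0,\infty)$. As in \cite{BH1}, $g(t)$ is called {\it quasi-concave} if $g(t)/t$ is
non-increasing.

\section{Convex functions, concave functions and power sums}

The result to be improved is \cite[Theorem 4.1]{BH1}.

\begin{theorem}[Bourin--Hiai]\label{T-BH}
Let $q<1$ and $A,B\in\bM_n^+$.
\begin{itemize}
\item[(1)] For a convex $g(t)$ with $g^q(t)$ subadditive, every symmetric norm satisfies
\begin{equation}\label{BHn}
\|g(A+B)\|^q\le\|g(A)\|^q+\|g(B)\|^q.
\end{equation}
\item[(2)] For a concave $f(t)$ with $f^p(t)$ superadditive, every symmetric anti-norm
satisfies
\begin{equation}\label{BHa}
\|f(A+B)\|_!^p\ge\|f(A)\|_!^p+\|f(B)\|_!^p.
\end{equation}
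\end{itemize}
\end{theorem}

For the subclass of derived anti-norms, superadditivity is proved for more functions in
\cite{BH2}. Unitary orbit refinements of norm inequalities for convex functions are given
in \cite{Z}.

When $q=1$ and $g(t)$ is concave, the trace case of \eqref{BHn} is due to Rotfel'd
\cite{R}. Extending results of Ando--Zhan \cite{AZ} and Uchiyama \cite{U}, Bourin and
Uchiyama \cite{BU} obtained the stronger inequality
\begin{equation}\label{BU}
\|g(A+B)\|\le\|g(A)+g(B)\|
\end{equation}
for all concave $g(t)$ and all symmetric norms. This is the model for Section 3. The
analogue of its right-hand side is a power sum. Since $X\mapsto\|\,|X|^p\|^q$ is a norm,
\begin{equation}\label{tri}
\bigl\|(g^q(A)+g^q(B))^p\bigr\|^q\le\|g(A)\|^q+\|g(B)\|^q,
\end{equation}
so a bound by the power sum is stronger than \eqref{BHn}.

Our main tool was derived by Carlen and Lieb from a theorem of Epstein \cite{E}; see
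\cite[Theorem 1.1]{CL}.

\begin{theorem}[Epstein, Carlen--Lieb]\label{T-CL}
The functional $(X_0,\dots,X_N)\mapsto\Tr(X_0^q+\dots+X_N^q)^p$ is jointly concave on
$(\bM_n^+)^{N+1}$. Being homogeneous of degree one, it is superadditive.
\end{theorem}

We also use standard facts from \cite[Chapters III and IV]{Bh}. Weyl's inequalities are
$$
\lambda_{i+j+1}(A+B)\le\lambda_{i+1}(A)+\lambda_{j+1}(B),\qquad i,j\ge0,\quad i+j<n.
$$
If $B\ge0$ has rank one, the eigenvalues of $A$ and $A+B$ interlace, so the intervals
$[\lambda_i(A),\lambda_i(A+B)]$ do not overlap. By Ky Fan's principle, if
$\|X\|_{(k)}\le\sum_l\|X_l\|_{(k)}$ for all $k$, then $\|X\|\le\sum_l\|X_l\|$ for all
symmetric norms.

In the examples, $P$ and $Q$ are rank one projections in $\bM_2$. For $a\ge1$, the
eigenvalues of $aP+Q$ are $a+1-\tau$ and $\tau$, and $\tau$ takes every value in $[0,1]$ as
the angle between $P$ and $Q$ varies.

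\section{Quasi-concave functions and a remainder term}

\begin{definition}
Let $\cQ_p$ be the set of non-decreasing functions $g(t)$ such that $g^q(t)$ is
quasi-concave, that is, $g(t)/t^p$ is non-increasing. For $g\in\cQ_p$ put
$\varphi(s)=g(s^q)$. This function is locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{der}
0\le\varphi'(s)\le\varphi(s)/s\qquad\text{a.e.}
\end{equation}
The {\it remainder} of $g$ is the non-negative function
$$
R_g(t)=\sup_{|E|=t^p}\int_E\varphi'(s)\,ds-\int_0^{t^p}\varphi'(s)\,ds,
$$
where $E$ runs over the subsets of $(0,\infty)$ of Lebesgue measure $t^p$.
\end{definition}

Thus $R_g=0$ when $\varphi$ is concave. If $g\in\cQ_p$, then $g^q(t)$ is subadditive, and
this is how subadditivity is checked in the examples of \cite{BH1}. For $0\le\sigma\le1$ set
$$
\delta(\sigma)=\sup_{0<\tau\le1}(\tau^\sigma-\tau).
$$
Then $\delta(0)=1$, $\delta(1)=0$, and
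$\delta(\sigma)=(1-\sigma)\sigma^{\sigma/(1-\sigma)}$ in between.

\begin{theorem}\label{T-main}
Let $g\in\cQ_p$.
\begin{itemize}
\item[(1)] For all $A_1,\dots,A_m\in\bM_n^+$ and all symmetric norms,
\begin{equation}\label{main}
\Bigl\|g\Bigl(\sum_{l=1}^mA_l\Bigr)\Bigr\|\le
\Bigl\|\Bigl(\sum_{l=1}^mg^q(A_l)\Bigr)^p\Bigr\|+\sum_{l=2}^m\|R_g(A_l)\|.
\end{equation}
\item[(2)] If $0\le r\le p$ and $g(t)/t^r$ is non-decreasing, then $R_g\le\delta(rq)\,g$.
Consequently, for all $A,B\in\bM_n^+$ and all symmetric norms,
\begin{equation}\label{main2}
\|g(A+B)\|\le\bigl\|(g^q(A)+g^q(B))^p\bigr\|+\delta(rq)\min\{\|g(A)\|,\|g(B)\|\}.
\end{equation}
\item[(3)] For every $q$ and $r$, the constant $\delta(rq)$ in \eqref{main2} is the best
possible, already for the trace norm on $\bM_2$.
\end{itemize}
\end{theorem}

The case $r=0$ covers all of $\cQ_p$. At the other end, the remainder may disappear.

\begin{cor}\label{C-poly}
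If $g(t^q)$ is concave, then, for all $A,B\in\bM_n^+$ and all symmetric norms,
\begin{equation}\label{strong}
\|g(A+B)\|\le\bigl\|(g^q(A)+g^q(B))^p\bigr\|.
\end{equation}
In particular, a polynomial $g(t)$ of degree $d\ge1$ with non-negative coefficients
satisfies
$$
\|g(A+B)\|^{1/d}\le\bigl\|(g^{1/d}(A)+g^{1/d}(B))^d\bigr\|^{1/d}
\le\|g(A)\|^{1/d}+\|g(B)\|^{1/d}.
$$
\end{cor}

For $q=1$, \eqref{strong} is \eqref{BU}. The inequality between the extreme terms of the
last display is \cite[Corollary 4.3]{BH1}. The refinement is not an instance of \eqref{BU},
because $g^{1/d}(t)$ need not be concave, as $g(t)=t+t^3$ shows.

\begin{example}
Convexity does not allow one to drop the remainder. The function $g(t)=t+(t-1)_+$ from
\cite{BH1} is convex and belongs to $\cQ_2$. With $q=1/2$ and $\tau=3/4$,
$$
\Tr g(P+Q)=\frac94>\frac{17}{8}=\Tr\bigl(g^{1/2}(P)+g^{1/2}(Q)\bigr)^2.
$$
Also, quasi-concavity is necessary for \eqref{strong} when $g(0)=0$. Indeed, with $A=tP$,
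$B=tQ$ and the operator norm, \eqref{strong} gives $g(\theta t)\le\theta^pg(t)$ for
$1\le\theta\le2$.
\end{example}

The heart of Theorem \ref{T-main} is a trace inequality. We cut $g$ into layers according
to the value of $g(t)/t^p$, separate the layers by Theorem \ref{T-CL}, and estimate each
rank one summand by interlacing.

\begin{lemma}\label{L-trace}
Let $g\in\cQ_p$ satisfy $g(t)\le\gamma t^p$ on $[0,\infty)$ for some $\gamma\ge0$. Let
$A\in\bM_n^+$, let $Q_1,\dots,Q_N\in\bM_n^+$ be rank one projections, and let
$b_1\ge\dots\ge b_N>0$. Then
$$
\Tr g\Bigl(A+\sum_{j=1}^Nb_jQ_j\Bigr)\le
\Tr\Bigl(g^q(A)+\sum_{j=1}^Ng^q(b_j)Q_j\Bigr)^p+\sum_{j=1}^NR_g(b_j).
$$
\end{lemma}

\begin{proof}
Here $\varphi$ is Lipschitz on $[0,\infty)$ and $\varphi(0)=0$. For $1\le j\le N$ let
$$
\mu_j=\min\{\mu\ge0:\ |\{\varphi'>\mu\}|\le b_j^p\}.
$$
By \eqref{der}, $\varphi'\le g(b_j)/b_j^p$ a.e.\ on $(b_j^p,\infty)$. Hence
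\begin{equation}\label{mu}
\mu_j\le g(b_j)/b_j^p.
\end{equation}
With $\mu_0=0$ and $\mu_{N+1}=\gamma$, we have $\mu_0\le\mu_1\le\dots\le\mu_{N+1}$. Put
$$
g_j(t)=(g(t)-\mu_jt^p)_+,\qquad C_j=A+\sum_{i>j}b_iQ_i,
$$
so that $g_0=g$ and $g_{N+1}=0$.

{\it Step 1.} We claim that, for $1\le j\le N$,
\begin{equation}\label{step1}
\Tr g_j(C_{j-1})-\Tr g_j(C_j)\le g_j(b_j)+R_g(b_j).
\end{equation}
For $u\le v$ we have $g_j(v)-g_j(u)\le\int_{u^p}^{v^p}(\varphi'-\mu_j)_+$. Since
$C_{j-1}=C_j+b_jQ_j$, interlacing shows that the left-hand side of \eqref{step1} is at most
$I:=\int_0^\infty(\varphi'-\mu_j)_+$. Given $\varepsilon>0$, the definition of $\mu_j$
provides a set $E$ of measure $b_j^p$ with
$\{\varphi'>\mu_j\}\subset E\subset\{\varphi'>\mu_j-\varepsilon\}$. Then
$$
I+(\mu_j-\varepsilon)b_j^p\le\int_E\varphi'\le g(b_j)+R_g(b_j).
$$
By \eqref{mu}, $g_j(b_j)=g(b_j)-\mu_jb_j^p$. Letting $\varepsilon\to0$ gives \eqref{step1}.

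{\it Step 2.} For $\mu>0$, the set $J_\mu=\{t>0:g(t)>\mu t^p\}$ is empty or an interval
with left endpoint $0$. Let $\chi_\mu(t)=t^p$ on $J_\mu$ and $\chi_\mu(t)=0$ elsewhere. Then
\begin{equation}\label{layer}
g_j(t)=\int_{\mu_j}^\gamma\chi_\mu(t)\,d\mu.
\end{equation}
For a non-negative function $w$, set
$$
\Lambda(w)=\Tr\Bigl(w^q(A)+\sum_{i=1}^Nw^q(b_i)Q_i\Bigr)^p.
$$
This is the functional of Theorem \ref{T-CL} at the tuple
$(w(A),w(b_1)Q_1,\dots,w(b_N)Q_N)$, which is linear in $w$. For $w=\chi_\mu$ the tuple is a
step function of $\mu$ with finitely many values. Superadditivity and \eqref{layer}
therefore give
\begin{equation}\label{super}
\Lambda(g)\ge\int_0^\gamma\Lambda(\chi_\mu)\,d\mu.
\end{equation}

{\it Step 3.} Let $0\le j\le N$ and $\mu_j<\mu<\mu_{j+1}$. We claim that
\begin{equation}\label{step3}
\Lambda(\chi_\mu)\ge\Tr\chi_\mu(C_j)+\sum_{i=1}^j\chi_\mu(b_i).
\end{equation}
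By \eqref{mu}, $b_i\in J_\mu$ for $i>j$, so $\chi_\mu^q(b_i)=b_i$ for these $i$. Let
$G=\chi_\mu^q(A)+\sum_{i>j}b_iQ_i$. Superadditivity, applied once more, yields
$$
\Lambda(\chi_\mu)\ge\Tr G^p+\sum_{i=1}^j\chi_\mu(b_i).
$$
Let $\ell$ be the number of positive eigenvalues of $A$ outside $J_\mu$. They lie to the
right of $J_\mu$. Since $C_j\ge A$, the function $\chi_\mu$ vanishes at the $\ell$ largest
eigenvalues of $C_j$. Moreover $C_j-G=A-\chi_\mu^q(A)$ is positive of rank $\ell$, so
$\lambda_{\ell+i}(C_j)\le\lambda_i(G)$ by Weyl's inequalities. Hence
$\Tr\chi_\mu(C_j)\le\Tr G^p$, and \eqref{step3} follows.

Now integrate \eqref{step3} in $\mu$. By \eqref{layer} and \eqref{super},
\begin{align*}
\Lambda(g)&\ge\sum_{j=0}^N\Bigl\{\Tr(g_j-g_{j+1})(C_j)
+\sum_{i=1}^j(g_j-g_{j+1})(b_i)\Bigr\}\\
&=\Tr g(C_0)-\sum_{j=1}^N\bigl\{\Tr g_j(C_{j-1})-\Tr g_j(C_j)-g_j(b_j)\bigr\}.
\end{align*}
Together with \eqref{step1}, this proves the lemma.
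\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
(1) Put $C=\sum_lA_l$, $c_i=\lambda_i(C)$ and $S=\sum_lg^q(A_l)$. It is enough to prove
\eqref{main} for each norm $\|\cdot\|_{(k)}$. If $c_k=0$, then
$g(c_k)=g(0)\le\lambda_k(S^p)$, and the inequality for $k$ follows from that for $k-1$
(which is void if $k=1$). So assume $c_k>0$, and define
$$
\gamma=g(c_k)/c_k^p,\qquad \tilde g(t)=\min\{g(t),\gamma t^p\},\qquad
\tilde S=\sum_l\tilde g^q(A_l).
$$
Then $\tilde g\in\cQ_p$, with $\tilde g(t)=\gamma t^p$ on $[0,c_k]$ and $\tilde g=g$ on
$[c_k,\infty)$. Apply Lemma \ref{L-trace} to $\tilde g$, with $A=A_1$ and with the rank one
terms of the spectral decompositions of $A_2,\dots,A_m$. We get
$$
\sum_{i=1}^n\tilde g(c_i)\le\sum_{i=1}^n\lambda_i(\tilde S)^p
+\sum_{l=2}^m\Tr R_{\tilde g}(A_l).
$$
Since $\tilde S\le\gamma^qC$, we have $\lambda_i(\tilde S)^p\le\gamma c_i^p=\tilde g(c_i)$
for $i>k$. These terms may thus be deleted from both sides. Using also $\tilde S\le S$,
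$$
\|g(C)\|_{(k)}\le\|S^p\|_{(k)}+\sum_{l=2}^m\Tr R_{\tilde g}(A_l).
$$

It remains to compare the remainders. The derivative of $\tilde\varphi(s)=\tilde g(s^q)$
takes its maximal value $\gamma$ on $(0,c_k^p)$. Hence $R_{\tilde g}(t)=0$ for $t\le c_k$.
For $t>c_k$, the supremum defining $R_{\tilde g}(t)$ may be restricted to sets $E$
containing $(0,c_k^p)$. This interval then cancels from the two integrals, and
$\tilde\varphi'=\varphi'$ beyond it, so $R_{\tilde g}(t)\le R_g(t)$. As $A_l\le C$ has
fewer than $k$ eigenvalues larger than $c_k$, we conclude that
$\Tr R_{\tilde g}(A_l)\le\|R_g(A_l)\|_{(k)}$.

(2) Let $\sigma=rq$. If $\sigma=1$ or $g=0$, then $\varphi$ is linear on $(0,\infty)$ and
$R_g=0$. Otherwise, by scaling both variables, it suffices to show $R_g(1)\le\delta(\sigma)$
when $g(1)=1$. Then $\varphi'\le1$ a.e.\ on $(1,\infty)$. If $|E|=1$, the sets
$E\setminus(0,1)$ and $(0,1)\setminus E$ have the same measure, so
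$$
\int_E\varphi'-\int_0^1\varphi'\le\int_{(0,1)\setminus E}(1-\varphi')
\le\int_0^1(1-\varphi')_+.
$$
On $(0,1]$ introduce
$$
z=\frac{\varphi(s)}{s},\qquad e=\frac{s\varphi'(s)}{\varphi(s)},\qquad
\zeta=z^{-1/(1-\sigma)}.
$$
Our assumptions give $\sigma\le e\le1$ a.e.\ and $s\le\varphi(s)\le s^\sigma$. Thus $z\ge1$
and $s\le\zeta\le1$, and
$$
\zeta'=\frac{1-e}{1-\sigma}\cdot\frac{\zeta}{s}\ge\frac{1-e}{1-\sigma}\ge0.
$$
The function $x\mapsto(1-xz)_+$ is convex and vanishes at $x=1$. Therefore
$$
(1-\varphi')_+=(1-ez)_+\le\frac{1-e}{1-\sigma}(1-\sigma z)_+
\le(1-\sigma\zeta^{\sigma-1})_+\,\zeta'.
$$
Integrating, we obtain
$R_g(1)\le\int_0^1(1-\sigma\tau^{\sigma-1})_+\,d\tau=\delta(\sigma)$. Inequality
\eqref{main2} follows from \eqref{main}, in which either of $A,B$ may be taken as $A_1$.

(3) Let
\begin{equation}\label{extr}
g(0)=0,\qquad g(t)=\max\{t^r,t^p\}\quad(t>0),\qquad A=aP\quad(a\ge1),\qquad B=Q.
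\end{equation}
Then $g^q(A)+g^q(B)=A+B$, and the minimum in \eqref{main2} equals $1$ for the trace norm.
For $0<\tau\le1$,
$$
\Tr g(A+B)-\Tr(A+B)^p=\tau^r-\tau^p,
$$
and the supremum of this quantity is $\delta(rq)$.
\end{proof}

The theorem extends the estimate for diagonal entries in \cite[Corollary 4.5]{BH1} to
non-convex functions.

\begin{cor}
Let $g\in\cQ_p$ with $g(0)=0$. Then every $A=[a_{ij}]\in\bM_m^+$ satisfies
$$
\Tr g(A)\le\Bigl(\sum_{i=1}^mg^q(a_{ii})\Bigr)^p+\sum_{i=2}^mR_g(a_{ii}).
$$
\end{cor}

\begin{proof}
Let $E_1,\dots,E_m$ be the coordinate projections. Then $A$ is the sum of the matrices
$A^{1/2}E_iA^{1/2}$, which have rank at most one and trace $a_{ii}$. Apply \eqref{main} and
the triangle inequality for the Schatten $p$-norm.
\end{proof}

\section{Subadditivity without convexity}

We now look for the largest exponent $\theta$ such that
\begin{equation}\label{theta}
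\|g(A+B)\|^\theta\le\|g(A)\|^\theta+\|g(B)\|^\theta
\end{equation}
holds for all $n$, all $A,B\in\bM_n^+$ and all symmetric norms. Validity for one exponent
implies validity for all smaller positive ones. In the first result, convexity in Theorem
\ref{T-BH}\,(1) is replaced by monotonicity alone.

\begin{theorem}\label{T-sub}
If $g(t)$ is non-decreasing and $g^q(t)$ is subadditive, then \eqref{theta} holds with
$\theta=q/(1+q)$. For $g(t)=\lceil t\rceil^p$, it holds with no larger exponent.
\end{theorem}

\begin{proof}
For the inequality we use the counting function argument that is classical for weak
Schatten classes \cite[Chapter 11]{BS}. Let $\nu_X(u)$ be the number of eigenvalues of
$g^q(X)$ larger than $u$. Weyl's inequalities, with the monotonicity and subadditivity of
$g^q$, give
$$
\nu_{A+B}(u)\le\nu_A(\alpha u)+\nu_B((1-\alpha)u),\qquad u>0,\quad 0<\alpha<1.
$$
Since $\|g(X)\|_{(k)}=\int_0^\infty\min\{k,\nu_X(u)\}\,pu^{p-1}\,du$, we deduce
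$$
\|g(A+B)\|\le\alpha^{-p}\|g(A)\|+(1-\alpha)^{-p}\|g(B)\|
$$
for the Ky Fan norms, and hence for all symmetric norms. The infimum over $\alpha$ of the
right-hand side is $(\|g(A)\|^{1/(p+1)}+\|g(B)\|^{1/(p+1)})^{p+1}$, and $1/(p+1)=q/(1+q)$.

Now let $g(t)=\lceil t\rceil^p$, let $A=\diag(n-1,\dots,1,0)$, and let $B$ be the projection
onto the span of $(1,\dots,1)$. The eigenvalues of $A$ are simple, and no eigenvector of $A$
is orthogonal to $(1,\dots,1)$. So the interlacing is strict:
$\lambda_i(A+B)>\lambda_i(A)$ for all $i$. With $x=\Tr g(A)=\sum_{j<n}j^p$, we get
$\Tr g(A+B)\ge x+n^p$, while $\Tr g(B)=1$ and $x+n^p\le n^{p+1}$. If \eqref{theta} holds
with $0<\theta\le1$, then
$$
1\ge(x+n^p)^\theta-x^\theta\ge\theta n^p(x+n^p)^{\theta-1}\ge\theta n^{(p+1)\theta-1}
$$
for every $n$. This forces $\theta\le1/(p+1)$.
\end{proof}

Some monotonicity is needed here. For $g^q(t)=|\sin t|$, $A=\pi P$ and $B=\pi Q$, the
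right-hand side of \eqref{theta} vanishes, while the left-hand side in general does not.

For quasi-concave $g^q(t)$, Theorem \ref{T-main} gives a better exponent, and the exact
bound in terms of the two norms.

\begin{theorem}\label{T-qc}
Let $g\in\cQ_p$, $A,B\in\bM_n^+$, and put $x=\|g(A)\|$, $y=\|g(B)\|$ for a symmetric norm.
Then
\begin{equation}\label{xy}
\|g(A+B)\|\le(x^q+y^q)^p+\min\{x,y\},
\end{equation}
and \eqref{theta} holds with $\theta=1/\log_2(2^p+1)$. Over the class $\cQ_p$, the bound
\eqref{xy} is optimal for every pair $x,y>0$, and the exponent is optimal.
\end{theorem}

\begin{proof}
Inequality \eqref{xy} follows from \eqref{main2} with $r=0$ and \eqref{tri}. Let
$w=\log_2(2^p+1)>p$. For $x\ge1$, the function $\Delta(x)=(1+x^{1/w})^w-(1+x^q)^p$ satisfies
$$
\Delta'(x)=(1+x^{-1/w})^{w-1}-(1+x^{-q})^{p-1}\ge0,\qquad \Delta(1)=1.
$$
By homogeneity and symmetry, the right-hand side of \eqref{xy} is therefore at most
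$(x^{1/w}+y^{1/w})^w$.

For optimality, take \eqref{extr} with $r=0$ and the trace norm. Then $x=a^p$, $y=1$, and
$\Tr g(A+B)\to(a+1)^p+1$ as $\tau\searrow0$. Multiplying $g$ by a constant covers all pairs
$x\ge y>0$. The case $a=1$ gives $2^{1/\theta}\ge2^p+1$.
\end{proof}

For $q=1$, this extends Rotfel'd's inequality to all non-decreasing quasi-concave functions,
with the optimal constant:
$$
\|g(A+B)\|\le\tfrac32\bigl(\|g(A)\|+\|g(B)\|\bigr).
$$
By Thompson's inequality $|X+Y|\le U|X|U^*+V|Y|V^*$, with $U,V$ unitary \cite{T}, Theorems
\ref{T-sub} and \ref{T-qc} also hold for arbitrary matrices $X,Y$, with $|X|,|Y|,|X+Y|$ in
place of $A,B,A+B$.

\begin{example}
Anti-norms behave differently. Let $f(t)=t^q$ for $t\ge1$ and $f(t)=0$ for $t<1$. Then
$f^p(t)/t$ is non-decreasing, so $f^p(t)$ is superadditive. Yet $\Tr f(P)=\Tr f(Q)=1$ and
$\Tr f(P+Q)\to1$ as $\tau\nearrow1$. Thus, if concavity is simply deleted, \eqref{BHa}
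survives with no finite exponent. The anti-norm analogue of \eqref{strong} also fails, even
for $f(t)=t$. Indeed, $\lambda_2(\cdot)$ is an anti-norm on $\bM_2^+$, and
$\lambda_2(P+Q)=\tau<\tau^q=\lambda_2((P^p+Q^p)^q)$ when $q<1$ and $0<\tau<1$.
\end{example}

\section{A tangent criterion for norms and anti-norms}

The exponents of Theorem \ref{T-BH} can be kept under less than convexity or concavity. It
suffices to have lines with monotone slopes that stay on one side of the scalar power sum,
for arguments below the point of contact.

\begin{theorem}\label{T-tan}
Let $\psi:(0,\infty)\to[0,\infty)$. In the two conditions below, $a,b,c$ range over $c>0$
and $0\le a,b\le c$.
\begin{itemize}
\item[(1)] Suppose that $\psi$ is non-decreasing, $g$ is non-decreasing on $\{\psi>0\}$, and
$$
g(c)+\psi(c)(a+b-c)\le\bigl(g^q(a)+g^q(b)\bigr)^p.
$$
Then \eqref{BHn} holds for all $A,B\in\bM_n^+$ and all symmetric norms.
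\item[(2)] Suppose that $\psi$ is non-increasing, $f$ is non-decreasing, $f(0)=0$, and
$$
f(c)+\psi(c)(a+b-c)\ge\bigl(f^p(a)+f^p(b)\bigr)^q.
$$
Then \eqref{BHa} holds for all $A,B\in\bM_n^+$ and all symmetric anti-norms.
\end{itemize}
\end{theorem}

Theorem \ref{T-BH} is recovered by taking $\psi=\max\{g'_+,0\}$ in (1) and $\psi=f'_+$ in
(2), where the subscript denotes the right derivative. As in \cite{BH1}, the proof starts
from Ky Fan's majorization. We combine it with $A,B\le A+B$.

\begin{proof}
Let $a_i,b_i,c_i$ be the eigenvalues of $A,B,A+B$ in decreasing order, and let
$e_i=a_i+b_i-c_i$. Then $a_i,b_i\le c_i$, and $e_1+\dots+e_j\ge0$ for all $j$, with equality
for $j=n$.

(1) Put $\psi(0)=0$ and $z_i=(g^q(a_i)+g^q(b_i))^p$. Then $g(c_i)\le z_i-\psi(c_i)e_i$ for
all $i$. The indices with $\psi(c_i)>0$ form an initial segment, along which $g(c_i)$ is
non-increasing. Hence the $k$ largest numbers $g(c_i)$ can be indexed by a set $K$ made of
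an initial segment $\{1,\dots,j\}$ and of indices with $\psi(c_i)=0$. Since $\psi(c_i)$ is
non-negative and non-increasing in $i$, summation by parts gives
$\sum_{i\le j}\psi(c_i)e_i\ge0$. Thus
$$
\|g(A+B)\|_{(k)}\le\sum_{i\in K}z_i\le
\bigl\|(g^q(A^\downarrow)+g^q(B^\downarrow))^p\bigr\|_{(k)}.
$$
Ky Fan's principle and \eqref{tri} yield \eqref{BHn}.

(2) Put $z_i=(f^p(a_i)+f^p(b_i))^q$ and let $\ell$ be the rank of $A+B$. For $i>\ell$ we have
$f(c_i)=z_i=e_i=0$. For $i\le\ell$ we have $f(c_i)\ge z_i-\psi(c_i)e_i$. Now $\psi(c_i)$ is
non-negative and non-decreasing in $i$, and $e_j+\dots+e_\ell\le0$ for all $j\le\ell$.
Summation by parts gives
$$
\sum_{i=k}^nf(c_i)\ge\sum_{i=k}^nz_i,\qquad k=1,\dots,n.
$$
Such a domination of the sums of smallest eigenvalues passes to every symmetric anti-norm
\cite[Lemma 4.2]{BH1}. Therefore
$\|f(A+B)\|_!\ge\|(f^p(A^\downarrow)+f^p(B^\downarrow))^q\|_!$. Since
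$X\mapsto\|X^q\|_!^p$ is a symmetric anti-norm \cite[Proposition 3.7]{BH1}, we obtain
\eqref{BHa}.
\end{proof}

In particular, growth conditions suffice, with no assumption on second derivatives.

\begin{cor}\label{C-star}
Inequality \eqref{BHn} holds whenever $g(t)/t$ is non-decreasing and $g(t)/t^p$ is
non-increasing. Inequality \eqref{BHa} holds whenever $f(0)=0$, $f(t)/t$ is non-increasing
and $f(t)/t^q$ is non-decreasing.
\end{cor}

\begin{proof}
For $a,b\le c$ we have $g^q(a)+g^q(b)\ge g^q(c)(a+b)/c$. By $x^p\ge1+p(x-1)$, Theorem
\ref{T-tan}\,(1) applies with $\psi(c)=pg(c)/c$. Likewise,
$f^p(a)+f^p(b)\le f^p(c)(a+b)/c$ and $x^q\le1+q(x-1)$, so Theorem \ref{T-tan}\,(2) applies
with $\psi(c)=qf(c)/c$.
\end{proof}

For instance, when $q=1/2$, the corollary covers the non-convex function
$\max\{t,\min\{t^2,2t\}\}$ and the non-concave function $\min\{t,\max\{t^{1/2},t/2\}\}$. The
next two examples show that its assumptions cannot be relaxed in the obvious ways.

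\begin{example}
The power $1$ in the quotients $g(t)/t$ and $f(t)/t$ is the exact threshold. If $0\le r<1$
and $g$ is as in \eqref{extr}, then
$$
\Tr g(P+Q)=(2-\tau)^p+\tau^r>2^p
$$
for small $\tau>0$, which contradicts \eqref{BHn}. If $s>1$ and $f(t)=\min\{t^s,t^q\}$, then
$\Tr f(P+Q)=(2-\tau)^q+\tau^s<2^q$ for small $\tau>0$, which contradicts \eqref{BHa}.
\end{example}

\begin{example}
When $q<1$, quasi-concavity of $g^q(t)$ in Corollary \ref{C-star} cannot be replaced by
subadditivity. Define $h(k+x)=k+x^q$ for integers $k\ge0$ and $0\le x<1$, and let $g=h^p$.
The function $h(t)-t$ is $1$-periodic, concave on $[0,1]$ and zero at the integers, so $h$
is subadditive. Also $th'(t)\ge qh(t)$ off the integers, so $g(t)/t$ is non-decreasing. For
$A=I+P$, $B=I+Q$ and small $\tau>0$,
$$
\Tr g(A+B)=\bigl(3+(1-\tau)^q\bigr)^p+(2+\tau^q)^p>4^p+2^p,
$$
whereas \eqref{BHn} would bound this trace by $2^p(2^p+1)$.
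\end{example}

Two questions are left open for $q<1$. Theorem \ref{T-qc} and Corollary \ref{C-star} give
the best exponent in \eqref{theta} for the functions of Theorem \ref{T-main}\,(2) when $r=0$
and when $r\ge1$. We have not determined it for $0<r<1$, although the constant in
\eqref{main2} is optimal there too. We also do not have a description of all the functions
that satisfy \eqref{strong}.

\end{document}
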